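\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tri}{\vartriangleleft}
\newcommand{\eq}{\simeq}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\g}[2]{\{#1\mid #2\}}

\title{Passable games have set coloring realizations\\ of size linear in their depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demer, Selinger, and Wang proved that each finite passable game has the same value as some monotone set coloring game. For a game of depth $d$ and branching factor $b$, their bound on the number of cells is of order $2^d\log b$. We show that the number of cells needed in the worst case is $d\log_2 b+\Theta(d+\log_2\log_2 b)$, uniformly for all $d\geq1$ and $b\geq2$.
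\end{abstract}

\section{Introduction}

Hex belongs to the family of monotone set coloring games \cite{VR}: two players take turns claiming cells, and the outcome depends monotonically on who has claimed what. Selinger \cite{S} developed a combinatorial game theory for this family and showed that all of the resulting values are passable. Demer, Selinger, and Wang \cite{DSW} then proved that every finite passable value occurs. The quantitative form of their theorem \cite[Prop.~4.6]{DSW} says that
\[
(2^d-1)(4\lceil\log b\rceil+10)
\]
cells suffice for a game of depth $d$ and branching factor $b$. (All logarithms are to base 2.) We know of no later improvement of this bound; the subsequent paper \cite{DS} studies which values occur in Hex itself.

The factor $2^d$ has a definite source. In \cite{DSW}, the options of one player are all played on the same cells, but left options and right options get disjoint boards. If these boards overlapped, a player could gain by taking a common cell before it is decided which board is in use, and monotonicity makes it impossible to penalize the extra stone.

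In this paper, we show that such premature stones can be neutralized at a constant amortized cost, and that the players' choices can be recorded at the rate of one cell per bit. This gives realizations with $d\log b+O(d+\log\log b)$ cells. We also prove a lower bound that matches both the leading term and the order of the error term.

We use the small gadgets of \cite{DSW} as building blocks, and we borrow several classical devices: the parenthesis matching of Greene and Kleitman \cite{GK}, Berkowitz's observation that negation can be simulated monotonically on a slice of the Boolean cube (see \cite{Weg}), and the reading of a formula as a dialogue, as in Karchmer and Wigderson \cite{KW}.

\section{Background}

\subsection{Passable games}

We follow \cite{S,DSW}. Let $A$ be a poset with top $\top$ and bottom $\bot$. A \emph{game} over $A$ is either an \emph{atom} $a\in A$, or a \emph{composite} game $\g LR$, where $L$ and $R$ are non-empty sets of games, the left and right \emph{options}. All games in this paper are finite. Typical options of $G$ are written $G^L$ and $G^R$; atoms have none. The \emph{positions} of $G$ are $G$ and the positions of its options. Two relations are defined recursively:
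\begin{itemize}
\item $G\leq H$ if all $G^L\tri H$, all $G\tri H^R$, and, in case $G$ or $H$ is an atom, also $G\tri H$.
\item $G\tri H$ if some $G^R\leq H$, or some $G\leq H^L$, or $G,H$ are atoms with $G\leq H$ in $A$.
\end{itemize}
We write $G\eq H$ if $G\leq H\leq G$. An option $G^L$ is \emph{good} if $G\leq G^L$, and $G^R$ is good if $G^R\leq G$. A game is \emph{passable} if each of its composite positions has a good option. Its \emph{depth} is the length of its longest sequence of moves, and its \emph{branching factor} is the largest number of options that one player has in any position.

The sum $G+H$ of games over $A$ and $B$ is the game over $A\times B$ in which each move is made in one of the two components. For monotone $f:A\to B$, the game $f(G)$ results from applying $f$ to all atoms of $G$. We use the following standard facts from \cite{S,DSW} without comment.
\begin{itemize}
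\item The relation $\leq$ is a preorder with least element $\bot$ and greatest element $\top$. We have $\bot\tri G\tri\top$ and $G^L\tri G\tri G^R$. If $G\leq G'\tri H'\leq H$, then $G\tri H$.
\item Increasing the options of a game increases the game. A game whose only atom is $a$ is equivalent to $a$.
\item (Gift horse lemma.) The value of a composite game $G$ is unchanged by adding a left option $H$ with $H\tri G$, or a right option $H$ with $G\tri H$.
\item Monotone maps respect $\eq$, and so do sums of passable games.
\end{itemize}

\begin{lemma}[Threat lemma]\label{lem:threat}
If $\top\tri J$, and $K\tri J^R$ for all $J^R$, then $K\leq J$. In particular, $K\tri H$ implies $K\leq\g\top H$. Dually, $H\tri K$ implies $\g H\bot\leq K$.
\end{lemma}

\begin{proof}
The remaining conditions for $K\leq J$ hold because $K^L\leq\top\tri J$ and $K\leq\top\tri J$.
\end{proof}

\subsection{Monotone set coloring games}

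A \emph{monotone set coloring game} $S$ consists of a finite \emph{board} $Y$ of \emph{cells} and a monotone \emph{payoff} $\pi:\{-1,1\}^Y\to A$. Its \emph{size} is $|Y|$. A \emph{position} on $Y$ is a map $p:Y\to\{-1,0,1\}$, where $1$ is a black stone of Left's, $-1$ is a white stone of Right's, and $0$ is an empty cell. The \emph{balance} of $E\subseteq Y$ is $p(E)=\sum_{y\in E}p(y)$.

We write $p^L$ and $p^R$ for the positions obtained by adding one black or one white stone. Let $\sem{\pi,p}$ be the atom $\pi(p)$ if no cell is empty, and $\g{\sem{\pi,p^L}}{\sem{\pi,p^R}}$ otherwise. All options of these games are good, so the games are passable. Cells on which $\pi$ does not depend do not affect the value, since they contribute a summand over the one-point poset. We put $\sem S=\sem{\pi,0}$, and say that $S$ \emph{realizes} $G$ if $\sem S\eq G$.

Let $M_n$ be the poset consisting of $\top$, $\bot$, and $n$ incomparable atoms $a_0,\dots,a_{n-1}$. We need the following realizations.

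\begin{lemma}[{\cite[Props.~4.1 and 4.2]{DSW}}]\label{lem:small}
For $n=2^k$, the games $\g{a_0,\dots,a_{n-1}}\bot$ and $\g\top{a_0,\dots,a_{n-1}}$ over $M_n$ are realizable with size $2k+1$. The coupling game $\g{a_0,\g\top{a_1}}{\g{a_0}\bot,a_1}$ over $M_2$ is realizable with size $5$.
\end{lemma}

We call these realizations the \emph{left}, \emph{right}, and \emph{coupling gadgets}, respectively.

\section{The main result}

\begin{definition}
Let $s(d,b)$ be the least $n$ such that every passable game of depth at most $d$ and branching factor at most $b$, over any poset with top and bottom, is realizable with size at most $n$.
\end{definition}

\begin{theorem}[Optimal realizability theorem]\label{thm:main}
There is an absolute constant $C$ such that for all $d\geq1$ and $b\geq2$,
\[
d\log b+\tfrac14(d+\log\log b)\;\leq\; s(d,b)\;\leq\; d\log b+C(d+\log\log b).
\]
\end{theorem}

This section contains the proof of the upper bound; the lower bound is proved in Section~\ref{sec:lower}. In Section~\ref{ssec:scripts}, we introduce trees of gadgets called scripts, and show that a script costs only a constant number of cells per level. Sections~\ref{ssec:trials} and~\ref{ssec:nested} provide ways for a script to inspect a board and to store information on it. In Section~\ref{ssec:script}, we construct a short script for a given passable game, and in Section~\ref{ssec:value}, we compute its value.

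\subsection{Scripts and their compression}\label{ssec:scripts}

We begin by recording what a gadget does when its branches share a board. For left and right gadgets, this is essentially the observation on overlapping carriers in \cite[Prop.~4.1]{DSW}.

\begin{lemma}[Sharing lemma]\label{lem:sharing}
Place a gadget on a subset $U$ of a board $Z$, and let $\pi_0,\dots,\pi_{n-1}$ be monotone payoffs on $Z$ that do not depend on $U$. Let $\pi$ be $\top$, $\bot$, or $\pi_i$ when the gadget pays $\top$, $\bot$, or $a_i$. Then $\pi$ is monotone. If $U$ is empty in $q$ and $Q_i=\sem{\pi_i,q}$, then $\sem{\pi,q}$ is equivalent to
\[
\begin{array}{ll}
\g{Q_0,\dots,Q_{n-1}}\bot&\text{for a left gadget,}\\[2pt]
\g\top{Q_0,\dots,Q_{n-1}}&\text{for a right gadget,}\\[2pt]
\g{Q_0,\g\top{Q_1},\sem{\pi,q^L}}{\g{Q_0}\bot,Q_1,\sem{\pi,q^R}}&\text{for a coupling gadget.}
\end{array}
\]
Here $q^L$ and $q^R$ range over the moves outside $U$.
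\end{lemma}

\begin{proof}
The selection map $f:M_n\times A^n\to A$ is monotone, hence so is $\pi$. Let $X$ be the game in Lemma~\ref{lem:small} that the gadget realizes, and let $Q$ be the game given by $q$ on $Z\setminus U$ with payoff $(\pi_0,\dots,\pi_{n-1})$. Then $\sem{\pi,q}\eq f(X+Q)$. Also $f(a_i+Q)\eq Q_i$, $f(\top+Q)\eq\top$, and $f(\bot+Q)\eq\bot$.

For any non-empty index set $I$, we claim that $f(\g{a_i:i\in I}\bot+Q)\eq\g{Q_i:i\in I}\bot$. By induction on $Q$, each option arising from a move in $Q$ is equivalent to a game with right option $\bot$. A game with right option $\bot$ is $\tri$ every game. So all these options, on both sides, are gift horses, and the claim follows. This gives the first case, and the second is dual. For the third, list the options of $f(X+Q)$ and apply the claim and its dual with $|I|=1$.
\end{proof}

\begin{definition}[Script]
A \emph{script} on a board $Y$ is a finite rooted tree in which each leaf $v$ carries a monotone payoff $\pi_v$ on $Y$, and each inner node $v$ is a \emph{left}, \emph{right}, or \emph{coupling node} with two children $v0,v1$.

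As an exception, a left or right node may be \emph{hosted}. It then has $2^k$ children $vi$ and a \emph{host} consisting of $2k+1$ cells of $Y$. No payoff below the node may depend on these cells, and no host below it may contain any of them.

The \emph{height} of a script is the largest number of inner nodes on a path from the root.
\end{definition}

For a position $p$ on $Y$, the \emph{lower value} $\val{v,p}$ is defined recursively as $\sem{\pi_v,p}$ at a leaf, as $\g{\val{v0,p},\val{v1,p},\dots}\bot$ at a left node, as $\g\top{\val{v0,p},\val{v1,p},\dots}$ at a right node, and as
\begin{equation}\label{eq:coupling}
\bigl\{\val{v0,p},\ \g\top{\val{v1,p}},\ \val{v,p^L}\bigm|\g{\val{v0,p}}\bot,\ \val{v1,p},\ \val{v,p^R}\bigr\}
\end{equation}
at a coupling node. However, if $v$ has a host that contains a stone, we set $\val{v,p}=\bot$. The \emph{upper value} $\val{v,p}^+$ is defined in the same way, with $\top$ in this last case.

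We say that it is \emph{Right's turn} at the children of a left node and at the child $v0$ of a coupling node, and \emph{Left's turn} at all other children. By the definition of $\tri$ and the threat lemma,
\begin{equation}\label{eq:steer}
\begin{aligned}
K\leq Q_i\text{ for some }i&\quad\Longrightarrow\quad K\tri\g{Q_0,Q_1,\dots}\bot,\\
K\tri Q_i\text{ for all }i&\quad\Longrightarrow\quad K\leq\g\top{Q_0,Q_1,\dots}.
\end{aligned}
\end{equation}

\begin{proposition}[Compression]\label{prop:compress}
For every script on $Y$ with root $o$ and height $N$, there is a monotone set coloring game $S$ of size $|Y|+1260N$ such that $\val{o,0}\leq\sem S\leq\val{o,0}^+$.
\end{proposition}

Taking $Y=\emptyset$, we see that any game obtained from atoms by nesting the operations $\g{G,H}\bot$, $\g\top{G,H}$, and $\g{G,\g\top H}{\g G\bot,H}$ to depth $N$ is realizable with size $O(N)$. The idea of the proof is to let the players vote on where the next gadget is placed, so that each can avoid the other's premature stones.

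\begin{proof}
\emph{Construction.} Add to $Y$ a \emph{reserve} of $7N$ \emph{groups}, numbered from 1. A group consists of 15 \emph{pages} of 12 cells each: one main page, and two \emph{purses}, numbered 0 and 1, of seven pages each.

We expand the script into a larger tree, in which every copy of an inner node has a \emph{home} group. The home of the root is group 1. The gadget of a node is placed on its host if it has one, and on the main page of its home otherwise. Each edge from $v$ to an inner node $w$ is replaced by a \emph{search} for a home for $w$, each outcome of which leads to a separate copy of $w$.

The search maintains a \emph{stock} of pages. Initially this is purse 1 of the home of $v$ if $v$ is a coupling node and $w=v1$, and purse 0 otherwise. The groups following the home of $v$ are examined in order. To examine a group, we remove a page from the stock and place on it the gadgets of four successive binary nodes. They belong to the two players alternately, beginning with the player whose turn it is at $w$. Using these two bits, each player votes to \emph{accept}, \emph{postpone}, or \emph{reject}. The last two votes are \emph{objections}.

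Let $c$ be the number of groups added to the stock so far in this search. An objection is \emph{valid}, unless
\begin{itemize}
\item the player has already made $3N$ valid objections since the root, or
\item it is a rejection, and the player has already made $c+3$ valid rejections in this search.
\end{itemize}
If there is a valid rejection, the group is skipped. Otherwise, if there is a valid postponement, the group's pages are added to the stock. Otherwise, the group becomes the home of $w$.

Before any examination, the search has used at most $c+2(c+3)$ of its $7+15c$ pages, so the stock never runs out. Along any path, each examined group becomes a home or receives a valid objection, so $7N$ groups suffice. The gadgets along a path occupy disjoint cells. Working upwards from the leaves, Lemma~\ref{lem:sharing} therefore assigns a monotone payoff to each node of the expanded tree. Let $S$ be given by the payoff at the root. By symmetry, it suffices to prove $\val{o,0}\leq\sem S$.

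\emph{Left's votes.} Given a position, let $D$ be the set of groups that contain a stone. Call group $x$ \emph{crowded} if $3|D\cap[x,y]|>y-x$ for some $y\geq x$. All groups in $D$ are crowded, and adding stones preserves crowdedness. By the usual covering argument for the maximal inequality, at most $3|D|$ groups are crowded: take the first crowded $x$ and a witness $y$, note that $[x,y]$ has at most $3|D\cap[x,y]|$ elements, and repeat beyond $y$.

Call a position \emph{safe} at a copy of an inner node $v$ if $|D|$ is at most the number of proper ancestors of $v$ in the script, the home is not crowded, and every group to which Left has objected since the root is crowded. At a leaf, all positions count as safe.

Let $q$ be safe at a copy of $v$ with home $x$, and consider the search leading to an inner child $w$. Let $q'$ be $q$, or $q$ with one more stone in the reserve, outside the initial stock of this search. Let $D'$ be the set of groups that contain a stone in $q'$. Left rejects the groups in $D'$, postpones the other groups that are crowded in $q'$, and accepts the rest.

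We claim that all her objections are valid. The first restriction does not apply, since at most $3|D'|\leq3N$ groups are crowded. For the second, suppose she rejects group $x+n$ after $e$ earlier rejections in this search. As $x$ is not crowded in $q$, we have
\[
e+1\leq|D'\cap[x,x+n]|\leq n/3+1.
\]
Each of the previous $n-1$ groups was added to the stock or validly rejected, so $n-1\leq c+e+(c+3)$. Hence $3e\leq 2c+e+4$, that is, $e\leq c+2$. This proves the claim. Consequently, however Right votes, the search uses only pages that are empty in $q'$, and $q'$ is safe at the resulting copy of $w$.

\emph{The value.} Let $q$ be safe at a copy of $v$, and let $p$ be its restriction to $Y$. Write $R(q)$ for the game given by $q$ and the payoff at this copy, and $R_i(q)$ for the corresponding game at its $i$th child in the expanded tree. Put $K=\val{v,p}$ and $J_i=\val{vi,p}$. We prove $K\leq R(q)$ by induction on the subtree at $v$, and then on the number of empty cells of $p$. This suffices, since the empty position is safe at the root.

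At a leaf, $K\eq R(q)$. Otherwise, let $q'$ be as above, for the child $vi$. We have
\begin{equation}\label{eq:search}
J_i\leq R_i(q')\ \text{ if it is Right's turn at }vi,\qquad
K\tri R_i(q')\ \text{ if it is Left's turn at }vi.
\end{equation}
Indeed, $K\tri J_i$ in the second case. So the induction hypothesis gives these relations at the end of the search, and Lemma~\ref{lem:sharing} and \eqref{eq:steer} carry them back to its beginning. (If $vi$ is a leaf, there is no search, and the extra stone may be anywhere in the reserve.)

If $v$ has a host containing a stone, then $K=\bot$. Otherwise the gadget of $v$ is empty, so Lemma~\ref{lem:sharing} describes $R(q)$. For left and right nodes, $K\leq R(q)$ now follows from \eqref{eq:search} with $q'=q$, using \eqref{eq:steer} for right nodes.

Let $v$ be a coupling node, and take $R(q)$ in the form given by Lemma~\ref{lem:sharing}. The argument for \eqref{eq:search} gives $J\tri R_1(q)$ for every $J\tri J_1$. Taking $J=\g\top{J_1}$, we obtain $\g\top{J_1}\leq\g\top{R_1(q)}$. Also $J_0\leq R_0(q)$ and $K\tri R_1(q)$, and moves in $Y$ are covered by the induction hypothesis. Comparing with \eqref{eq:coupling}, it only remains to show $K\tri R(q')$ when $q'$ has an additional white stone in the reserve, outside the gadget.
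\begin{itemize}
\item If the stone is not in purse 0 of the home, then $J_0\leq R_0(q')$, so $J_0\tri R(q')$, so $\g{J_0}\bot\leq R(q')$. Since $\g{J_0}\bot$ is a right option of $K$, we get $K\tri R(q')$.
\item Otherwise, it is not in purse 1. Then $K\tri R_1(q')$, so $K\leq\g\top{R_1(q')}\tri R(q')$.\qedhere
\end{itemize}
\end{proof}

\subsection{Dialogues, tests, and trials}\label{ssec:trials}

We say that Left \emph{holds} $K$ at $(v,p)$ if it is her turn at $v$ and $K\tri\val{v,p}$, or it is Right's turn and $K\leq\val{v,p}$. She \emph{wins} if she holds $\top$, and therefore every game. The corresponding notions for Right are dual and use upper values.

A \emph{dialogue} is a part of a script that consists of left and right nodes, each reached on its owner's turn. The owner \emph{says a bit} by choosing a child. A node with two identical subtrees merely changes the turn. By inserting such nodes, we can let the players speak in any order and give the turn to either player at the end, at the cost of a constant factor in height. We do this tacitly. When a player has to name one of several permitted choices, meaningless bit strings are read as some fixed permitted choice.

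The position does not change during a dialogue. By \eqref{eq:steer}, if Left can steer a dialogue, meeting only empty hosts, to a node where she holds $K$, then she holds $K$ at its beginning.

A \emph{formula} on $W\subseteq Y$ is built from the statements $p(y)=c$, for $y\in W$ and $c\in\{-1,0,1\}$, by negation and binary conjunction and disjunction. Threshold functions of $n$ bits have formulas of depth $O(\log n)$ \cite{V}. Hence any condition on the balance of a subset of $W$, or on its number of empty cells, has a formula of depth $O(\log|W|)$.

\begin{lemma}[Tests and trials]\label{lem:trial}
The following scripts exist.
\begin{enumerate}
\item[(a)] For $E\subseteq Y$ and an integer $c$, a \emph{test} of height $O(1)$, which Left wins if $p(E)\geq c$, and Right wins otherwise.
\item[(b)] For a formula $\Phi$ on $W$ of depth $\delta$, and either player as claimant, a \emph{trial} of height $O(\delta+1)$. The claimant wins if the sign of $p(W)$ is the claimant's color, or if $p(W)=0$ and $\Phi$ is true. Otherwise the other player wins.
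\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the leaf that pays $\top$ if the final balance of $E$ is at least $c$, and $\bot$ otherwise. Give the turn to Right if $c\equiv|E|\pmod2$, and to Left otherwise. By playing in $E$ whenever possible, the first player obtains a final balance at least as favorable as $p(E)$, and the second player obtains one that is worse by at most 1. The final balance has the parity of $|E|$. So in alternating play, Left can force $\top$ if $p(E)\geq c$, and Right can force $\bot$ otherwise.

By induction, if Left can force $\top$ moving first, then $\top\tri\sem{\pi,p}$, and if she can do so moving second, then $\top\leq\sem{\pi,p}$. For the atomic clause of the latter, use $\top\tri\sem{\pi,p^R}\leq\sem{\pi,p}$. The case of Right is dual.

(b) By duality, let Left be the claimant. First Left may call for the test $p(W)\geq1$. If she does not, Right may call for the test $p(W)\geq0$. This settles the case $p(W)\neq0$, whereas if $p(W)=0$, whoever calls for a test loses.

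If neither does, the players descend through $\Phi$, from which we may assume that negations have been eliminated. Left chooses at disjunctions and Right at conjunctions. When they reach a statement $p(y)=c$, Right chooses one of the tests $p(\{y\})\geq c$ and $p(W\setminus\{y\})\geq-c$. Given $p(W)=0$, both inequalities hold if and only if $p(y)=c$.
\end{proof}

\subsection{Nested positions}\label{ssec:nested}

Saying a bit in a dialogue costs many cells. To store bits more cheaply, we use the stones on $Y$ as parentheses, black for opening and white for closing, and leave unmatched opening parentheses empty.

\begin{definition}
A \emph{tape} is a linearly ordered set $T$ of cells. A position on $T$ is \emph{nested} if $T$ has balance 0, every prefix has non-negative balance, and every prefix ending in an empty cell has balance 0. Its empty cells are called \emph{holes}, and its \emph{word} is obtained by reading each hole as $1$. A \emph{stroke} fills two consecutive holes, the first with a black stone and the second with a white one.

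A word $w\in\{-1,1\}^m$ \emph{leads from $h$ to $h'$} if all the sums $h+w_1+\dots+w_i$ are non-negative and the last of them is $h'$.
\end{definition}

\begin{lemma}\label{lem:nested}
Let $p$ be a nested position on $T$ with hole set $H$.
\begin{enumerate}
\item[(a)] Any stroke yields a nested position. No other nested position has the same black cells as $p$, and no other has the same white cells.
\item[(b)] Append $m$ empty cells to $T$, and let $w$ lead from $|H|$ to $h'$. Then strokes whose white cells are among the new cells can produce a position with $h'$ holes whose word is that of $p$ followed by $w$.
\item[(c)] Let $\epsilon=\pm1$, and let $H'\subseteq T$ satisfy $H'\neq H$ and $|H'|\equiv|H|\pmod4$. There is a partition of $T$ into at most seven intervals with the following property. If $q$ arises from a nested position with hole set $H'$ by adding at most one stone of color $\epsilon$, then $\epsilon q(I)<\epsilon p(I)$ for one of these intervals $I$.
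\end{enumerate}
\end{lemma}

\begin{proof}
(a) A stroke at $x<z$ adds 1 to the balance of the prefixes ending in $[x,z)$, where no hole remains, and changes no other prefix balance. In a nested position, a non-black cell is white exactly when the cells before it have positive balance. So the black cells determine the position from left to right. Symmetrically, the white cells determine it from right to left.

(b) Go through the new cells in order. At each letter $-1$ of $w$, make the stroke consisting of that cell and the nearest hole before it. Such a hole exists because the partial sums are non-negative.

(c) The symmetric difference $H\triangle H'$ has even, non-zero size. Let $U$ consist of three of its elements, or of both if there are only two. Partition $T$ into the singletons of $U$ and the remaining intervals.

Suppose that $q$ arises from the nested position $p'$ as described, and that $\epsilon q(I)\geq\epsilon p(I)$ for all $I$. The integers $\epsilon q(I)-\epsilon p(I)$ are non-negative with sum at most 1, and so are the integers $\epsilon q(I)-\epsilon p'(I)$. So $p(I)\neq p'(I)$ for at most two intervals. But $p$ and $p'$ differ at each element of $U$. Thus $H\triangle H'=\{x,z\}$ with $x<z$, and $p(I)=p'(I)$ for all other intervals.

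By the congruence, each of $p,p'$ has exactly one of $x,z$ as a hole. What follows is symmetric in $p$ and $p'$, so say that $x$ is a hole of $p$. The cells before $x$ then have balance 0 in both positions, which forces $p'(x)=1$. The cells strictly between $x$ and $z$ have non-negative balance in $p$, hence in $p'$. So the prefix ending in $z$ has positive balance in $p'$, although $z$ is a hole of $p'$. This is a contradiction.
\end{proof}

We now fix parameters. For an even number $m$, let $r$ be the least multiple of 4 with $r\geq\sqrt{2m}$, and let $k=\lceil3r\log(4rm)\rceil$. Since $k=O(\sqrt m\log m)$, there is an absolute constant $m_0$ such that
\begin{equation}\label{eq:fit}
2k+1+r\leq m/2\qquad\text{whenever }m\geq m_0.
\end{equation}
Given $b$, let $m$ be the least even number with $m\geq\max\{m_0,\log b+3\}$. A number is \emph{regular} if it is a multiple of 4 in the interval $[r,3r]$.

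\begin{lemma}\label{lem:count}
If $h$ is regular, then at least $b$ words of length $m$ lead from $h$ to a regular number. If $h$ is regular or zero, then $\Omega(2^mm^{-3/2})$ words of length $m$ lead from $0$ to $h$, and equally many lead from $h$ to $0$.
\end{lemma}

\begin{proof}
By Kolmogorov's inequality, at least half of the words of length $m-1$ have all partial sums in $(-r,r)$. Each of them has a unique extension of length $m$ whose sum is divisible by 4. These extensions have all partial sums in $[-r,r]$, and they form a set closed under negation. So at least $2^{m-3}\geq b$ of them have non-negative sum, and as many have non-positive sum. Use the former if $h\leq2r$ and the latter otherwise.

By the ballot theorem, each of the other two counts equals $\frac{h+1}{m+1}\binom{m+1}{(m-h)/2}$. This is $\Omega(2^mm^{-3/2})$ because $h=O(\sqrt m)$.
\end{proof}

\subsection{A script for a passable game}\label{ssec:script}

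Let $G$ be passable, of depth at most $d$ and branching factor at most $b$. The board $Y$ consists of $d$ \emph{blocks} of $m+2$ cells. The script has $d$ \emph{rounds}, each of which records one move of $G$. Normally, the move is written on a tape. A player who faces a premature stone instead settles for a fixed good option. This needs no writing, and the block that is saved pays for the damage.

The path from the root determines a current tape, a set of cells called the \emph{archive}, a list of unused blocks, and a number of \emph{tokens} for each player. Initially the tape and the archive have no cells, all blocks are unused, and there are no tokens. A test or a trial always ends the script.

Each round begins with a coupling node $v$. The \emph{mover} is Left at $v0$ and Right at $v1$, and the other player is the \emph{responder}. The mover announces one of three actions: \emph{wait}, \emph{write}, or \emph{mend}. Waiting is not allowed in round $d$. The round also has a \emph{side}, left or right. For a write, this is the mover's own side; otherwise the mover names it. At the end of the round, it is Right's turn if the side is left, and Left's turn if the side is right.

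Before a write or a mend, a block is selected. The first unused block is proposed. Left, and failing that Right, may \emph{veto} it by giving up a token. A vetoed block is discarded, and the next one is proposed. Every earlier round has either used one block or issued one token, so the blocks never run out.

\paragraph{Wait.} The mover receives a token, and the round ends.

\paragraph{Write.} The first $m$ cells of the block are appended to the tape as a new \emph{segment}. The other two cells are \emph{flags}. Let $W$ consist of the tape and these flags; its size is even. A stroke is \emph{legal} if its white cell is in the new segment. Note that legal strokes do not change the word outside the new segment. Depending only on its restriction to $W$, a position is called
\begin{itemize}
\item \emph{orderly} if the flags are empty and the tape is nested;
\item \emph{complete} if it is orderly and the number of holes is regular (in rounds before $d$) or zero (in round $d$);
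\item a \emph{half-stroke} if it arises from an orderly position by placing only the mover's stone of a legal stroke;
\item a \emph{foul} if it is not orderly, and arises from a half-stroke by adding one stone of the responder's in $W$.
\end{itemize}
These properties have formulas of depth $O(\log|W|)$. For the first two, this follows from the statement about threshold functions. For the last two, take a disjunction over the cells involved, treating the added stones as absent.

If the tape had no cells before this write, or if this is round $d$, the mover first says $\ell$ \emph{extra bits}, where $\ell=O(\log m)$ is chosen below. Next comes a coupling node $u$, reached on the mover's turn. Both of its children lead to the same dialogue, the \emph{review}. In it, the mover may call a trial on $W$, claiming that the position is a foul. If the mover declines, the responder may call a trial on $W$, claiming that the position is not complete. If both decline, the round ends. In round $d$, the tape is then added to the archive.

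\paragraph{Mend.} The mover chooses one of the two halves of the block, and names a set $H'$ of tape cells such that $|H'|\leq3r$ and $|H'|$ is a multiple of 4. It is meant to be the set of holes. To name it, the mover first says, for each segment of the tape, whether it meets $H'$. As the tape has at most $r$ cells outside its segments, this confines $H'$ to at most $r+3rm$ cells. There remain at most $(4rm)^{3r}\leq2^k$ possibilities, and the mover picks one at a node whose host consists of $2k+1$ cells of the chosen half.

Let $\epsilon$ be the responder's color. The responder may now \emph{protest} by naming a partition of the tape into at most seven intervals $I$, and integers $c_I$ with $|c_I|\leq|I|$. This is permitted only if every position $q$ that arises from a nested position with hole set $H'$ by adding at most one stone of color $\epsilon$ satisfies $\epsilon q(I)<c_I$ for some $I$. The mover then picks an interval $I$, and a test follows, which the responder wins if $\epsilon p(I)\geq c_I$ and the mover wins otherwise.

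If there is no protest, the tape cells outside $H'$ are added to the archive. A new tape is started with $r$ cells of the chosen half outside the host, which is possible by \eqref{eq:fit}. The round ends.

\paragraph{The final payoff.} After round $d$ comes a leaf. It pays $\top$ if the archive has positive balance and $\bot$ if it has negative balance. If the balance is 0, we decode as follows.

Each tape gets a word by reading the colors of its archived cells, and reading its other cells as $1$. For each write, let $w$ be the word on its segment, and let $h$ be the sum of the earlier letters on the same tape. We map $w$, together with the extra bits if there are any, to an index $i\in\{1,\dots,b\}$. The map may depend on $h$ and on the round. When $h$ is regular, or the tape had no earlier cells, we require it to be surjective already on the words that lead from $h$ to a regular number (to zero, in round $d$). By Lemma~\ref{lem:count}, this is possible with $\ell=O(\log m)$. In all other cases the map is arbitrary.

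Put $K_0=G$. If $K_{t-1}$ is an atom, put $K_t=K_{t-1}$. Otherwise:
\begin{itemize}
\item If round $t$ is a write with index $i$, then $K_t$ is the mover's $i$th option of $K_{t-1}$. Here, lists of options are padded to length $b$ by repetition.
\item If round $t$ is a wait or a mend, then $K_t$ is a fixed good option of $K_{t-1}$ on the side of the round. If there is none, $K_t$ is $\bot$ when the mover is Left and $\top$ when the mover is Right.
\end{itemize}
Then $K_d$ is an atom, and this is the payoff. It is monotone, because the colorings of the archive with balance 0 form an antichain.

\begin{lemma}\label{lem:height}
This script has height $O(d+\log m)$.
\end{lemma}

\begin{proof}
Along a path, there are at most $d$ proposals of blocks, and each segment is mentioned in at most one mend. Extra bits are said at most twice. There is at most one trial or protest, which has height $O(\log(dm))$. Everything else takes $O(1)$ nodes per round.
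\end{proof}

\subsection{The value of the script}\label{ssec:value}

We argue from Left's point of view. Since Lemmas~\ref{lem:trial} and~\ref{lem:nested} hold for both colors, the same arguments apply to Right, with the order reversed and upper values in place of lower values.

\begin{lemma}[Writing lemma]\label{lem:write}
Let $u$ be the coupling node of a write, let $p$ be orderly, and let $K$ be a game. Call a position \emph{reachable} if it arises from $p$ by legal strokes, and \emph{acceptable} if Left holds $K$ in that position at the end of the round, below both children of $u$. Then Left holds $K$ at $(u,p)$ in each of the following cases.
\begin{enumerate}
\item[(a)] Left is the mover, and some complete reachable position is acceptable.
\item[(b)] Right is the mover, and every complete reachable position is acceptable.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V(q)=\val{u,q}$. Suppose Left holds a game $J$ at the review in position $q$. By \eqref{eq:coupling} and the threat lemma, we then have $J\tri V(q)$, and moreover:
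\begin{equation}\label{eq:free}
\text{if $\top\tri V(q)$, and $J\tri V(q^R)$ for all $q^R$, then $J\leq V(q)$.}
\end{equation}

(a) Let $p=p_0,\dots,p_n$ be a sequence of legal strokes ending in a complete acceptable position. We show $K\tri V(p_j)$ by downward induction. In position $p_n$, Left holds $K$ at the review: she declines her trial, and she wins if Right calls his.

For $j<n$, let $q$ be $p_j$ together with the black stone of the next stroke. Since $q(W)=1$, Left wins the review in position $q$ by calling a trial. Consider any $q^R$. If the new stone is outside $W$, or if $q^R$ is a foul, she wins the review in the same way. Otherwise $q^R$ is orderly, so $q^R=p_{j+1}$ by Lemma~\ref{lem:nested}(a). In all cases $K\tri V(q^R)$. Hence $K\leq V(q)$ by \eqref{eq:free}, and so $K\tri V(p_j)$.

(b) Left wins the review in every position $q$ with $q(W)\geq0$ that is neither a foul nor complete. Call $q$ \emph{spoiled} if Right has a flag or Left has both. Such a position is neither a foul nor complete, and it stays spoiled when stones are added.

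We first claim that a spoiled position $q$ satisfies $\top\leq V(q)$ if $q(W)\geq0$, and $\top\tri V(q)$ if $q(W)\geq-1$. We use induction on the number of empty cells. If $q(W)\geq0$, Left wins the review, and \eqref{eq:free} applies. If $q(W)=-1$, then $W$ has an empty cell because $|W|$ is even, and Left takes it.

Our second claim is that $\top\tri V(q)$ whenever the flags are empty, $q(W)\geq-1$, and $q$ is not a half-stroke. Let Left take a flag, giving $q'$. Then $q'(W)\geq0$, and $q'$ is neither complete nor a foul, so she wins the review in position $q'$. After any further white stone, the balance is at least $-1$, and either the position is spoiled or Left can spoil it by taking the other flag. By the first claim and \eqref{eq:free}, we get $\top\leq V(q')$, which proves the second claim.

Finally, we show $K\leq V(q)$ for all reachable $q$, by induction on the number of empty cells. Left holds $K$ at the review, because $q$ is not a foul, and is either acceptable or not complete. Also $\top\tri V(q)$ by the second claim. If $q^R$ is not a half-stroke, then $\top\tri V(q^R)$ by one of the two claims. If it is a half-stroke, then the orderly position that it comes from has the same black cells on the tape as $q$, so it is $q$ by Lemma~\ref{lem:nested}(a). Left completes the stroke, and the induction hypothesis gives $K\tri V(q^R)$. Now apply \eqref{eq:free}.
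\end{proof}

Let $v$ be the node reached after $t$ rounds along some path, where $0\leq t\leq d$. We say that $p$ \emph{represents} $K$ at $v$ if the following hold.
\begin{itemize}
\item The archive has no empty cell and has balance 0.
\item If $t<d$, the tape is nested and has either no cells or a regular number of holes. Moreover, Left has at least as many tokens as there are unused blocks containing a stone.
\item Decoding the first $t$ rounds, with the word of $p$ on the current tape, yields $K_t=K$.
\end{itemize}

\begin{lemma}\label{lem:value}
If $p$ represents $K$ at $v$, then $K\leq\val{v,p}$.
\end{lemma}

\begin{proof}
We use downward induction on $t$. If $t=d$, every completion of $p$ has payoff $K$. Let $t<d$, and suppose that the next round ends in a position representing $K'$. By the induction hypothesis, Left holds a game $J$ there, provided that
\[
\text{the side is left and $J\leq K'$,\qquad or the side is right and $J\tri K'$.}
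\]
In particular, she holds $K$ if $K$ is an atom, if $K'=\top$, if $K'$ is a good option on the side of the round, or if the side is right and $K'$ is any right option of $K$.

When a block is being selected, Left vetoes exactly those proposed blocks that contain a stone in $p$. She has enough tokens for this, the condition on tokens is preserved, and the selected block is empty in $p$. We prove three statements.

\emph{(i) Left holds each $K^L$ at $(v0,p)$.} She announces a write. She chooses a word leading to the required number of holes, and extra bits if applicable, that decode to the index of $K^L$. By Lemma~\ref{lem:nested}(b), some complete reachable position has this word on the new segment. It represents $K^L$ at the end of the round, so Lemma~\ref{lem:write}(a) applies.

\emph{(ii) Left holds $K$ at $(v0,q)$, for $q=p$ and for every $q=p^R$.} She names a side on which $K$ has a good option, or any side if $K$ is an atom. This is possible because $K$ is passable.

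Suppose the next round is not the last, and $q$ has no additional stone on the tape. Then she waits. Her new token covers the at most one additional block containing a stone.

Otherwise she mends. She chooses a half of the block that is empty in $q$, and names the hole set of $p$. If Right protests, the condition on protests provides an interval on which she wins the test. If he does not, the newly archived cells are all occupied and have balance 0, the decoded word is unchanged, and the new tape has $r$ holes. The condition on tokens still holds or is no longer required.

So unless she wins outright, the round ends in a position representing the good option, or $K$ itself if $K$ is an atom.

\emph{(iii) Left holds $K$ at $(v1,p)$.} If Right writes, then every complete reachable position represents a right option of $K$, or $K$ itself if it is an atom. So Lemma~\ref{lem:write}(b) applies.

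If Right mends, the host is empty. Should he name a set $H'$ other than the hole set of $p$, Left protests with the partition from Lemma~\ref{lem:nested}(c) and with $c_I=p(I)$, and she wins every test. If he names the true hole set, she does not protest. In that case, and also if he waits, the round ends in a position representing a good option on the named side, or $\top$, or the atom $K$.

Now compare with \eqref{eq:coupling}. By (i), all $K^L\tri\val{v,p}$. By (ii), we have $K\tri\val{v,p}$, $K\tri\g{\val{v0,p}}\bot$, and $K\tri\val{v,p^R}$ for all $p^R$. By (iii), $K\tri\val{v1,p}$. These are all the conditions for $K\leq\val{v,p}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The empty position represents $G$ at the root $o$. By Lemma~\ref{lem:value}, its counterpart for Right, and Proposition~\ref{prop:compress}, there is a monotone set coloring game $S$ with
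\[
G\leq\val{o,0}\leq\sem S\leq\val{o,0}^+\leq G.
\]
By Lemma~\ref{lem:height}, its size is $d(m+2)+O(d+\log m)$. Since $m=\log b+O(1)$, this is $d\log b+O(d+\log\log b)$.
\end{proof}

\section{Games that need many cells}\label{sec:lower}

For the lower bound, we construct a game with many incomparable atoms, none of which can be removed by passing to an equivalent game.

\begin{lemma}\label{lem:survive}
Let $J$ be a left option of $K$ that is not $\leq$ any other left option. Assume that no $J^R$ satisfies $J^R\leq K$, and, if $J$ is an atom, that $J\not\leq K$. Then every game equivalent to $K$ has a position equivalent to $J$. The dual statement holds for right options.
\end{lemma}

\begin{proof}
We show by induction that every $P$ with $J\tri P\leq K$ has such a position. By the assumptions, $J\tri P$ can only hold because $J\leq P^L$ for some $P^L$. We have $P^L\tri K$. If $P^L\leq K^L$ for some $K^L$, then $K^L=J$, and so $P^L\eq J$. Otherwise some $P^{LR}\leq K$. Since $J\tri P^{LR}$, the induction hypothesis applies.
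\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We work over a sufficiently large poset $M_n$, and call its atoms other than $\top,\bot$ \emph{variables}. Let $L_0=R_0$ be a variable, let $L_1=\g\top{a_0,\dots,a_{b-1}}$, and let $R_1=\g{a_0,\dots,a_{b-1}}\bot$. For $d\geq2$, let
\[
L_d=R_d=\g{G_1,\dots,G_{b-1},\g\top J}{H_1,\dots,H_{b-1},J}.
\]
Here the $G_i$ are copies of $L_{d-1}$, the $H_i$ are copies of $R_{d-1}$, and $J$ is a copy of $R_{d-2}$, all on disjoint sets of variables. The option $\g\top J$ is good by the threat lemma. So $R_d$ is passable, and for $d\geq1$ it has depth $d$ and branching factor $b$.

Its number of variables satisfies $\tau_0=1$, $\tau_1=b$, and $\tau_d=(2b-2)\tau_{d-1}+\tau_{d-2}$. For $b\geq2$, the number $x=6b/5$ satisfies $x^2\leq(2b-2)x+1$. Therefore $\tau_d\geq b^d(6/5)^{d-1}$.

Assign truth values to the variables, with $\top$ true and $\bot$ false. For an atom, let $\lambda$ and $\rho$ both be its truth value. For a composite game, let $\lambda(G)=\bigvee\rho(G^L)$ and $\rho(G)=\bigwedge\lambda(G^R)$. A simultaneous induction shows that $G\tri H$ implies $\rho(G)\leq\lambda(H)$, and that $G\leq H$ implies $\lambda(G)\leq\lambda(H)$ and $\rho(G)\leq\rho(H)$. Also by induction, $\rho(L_d)$ and $\lambda(R_d)$ are true when all their variables are true, and false when all are false.

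We check that Lemma~\ref{lem:survive} applies to the options $G_i$, $H_i$, and $J$ of $K=R_d$, for $d\geq2$. If just the variables of $G_i$ are true, then $\rho$ is true for $G_i$ and false for the other left options. If just the variables of some $G_i^R$ are true, then $\lambda(G_i^R)$ is true. But $G_i$ has another right option, so $\rho(G_i)$ is false, and hence $\lambda(K)$ is false. Thus $G_i^R\not\leq K$. The dual assignments work for $H_i$ and $J$. If $J$ is a variable, making it alone false leaves $\lambda(K)$ true, so $K\not\leq J$. The lemma also applies to the variables in $R_1$ and $L_1$, since $\rho(R_1)$ is always false and $\lambda(L_1)$ is always true.

By induction, any realization of $R_d$ has, for each variable $a$, a position $P\eq a$. The atom $a$ itself then occurs in $P$. Indeed, for composite $P$, the relations $a\leq P\tri a$ yield some $P^R$ with $a\tri P^R\leq a$, and dually. Repeating this, we end at the atom $a$.

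So a realization of size $n$ has $\tau_d$ colorings with pairwise incomparable payoffs. These colorings form an antichain. By Sperner's theorem,
\[
\tau_d\leq\binom n{\lfloor n/2\rfloor}\leq\frac{2^n}{\sqrt{\pi n/2}}.
\]
In particular $n\geq\log b$, and therefore
\[
n\geq d\log b+(d-1)\log\tfrac65+\tfrac12\log\tfrac\pi2+\tfrac12\log\log b.
\]
Both $\log\frac65$ and $\frac12\log\frac\pi2$ exceed $\frac14$, which gives the claim.
\end{proof}

The poset in this proof grows with $d$ and $b$. However, for large $d$ the leading term is needed even over one fixed poset. The argument is modelled on Whitman's comparison of terms in free lattices \cite{Wh}. As usual, $\log^*$ denotes the iterated logarithm.

\begin{proposition}\label{prop:fixed}
For all $d\geq1$ and $b\geq2$, some passable game over $M_{20}$, of depth at most $d$ and branching factor at most $b$, needs at least $(d-\log^*b-O(1))\log b$ cells.
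\end{proposition}

\begin{proof}
We construct families $F_j$ of games of depth $j$. Each consists of two classes of $2n_j$ games. Let $F_0$ consist of the 20 variables, so that $n_0=5$.

Given $F_j$, split it into two halves, each having $n_j$ members of each class. Put $k_j=\min\{b,n_j\}$. For a $k_j$-element set $E$ that lies in one half and meets both classes, form the game $\g E\bot$ if $j$ is even, and $\g\top E$ if $j$ is odd. We call the members of $E$ its \emph{children}. Each half yields $\binom{2n_j}{k_j}-2\binom{n_j}{k_j}\geq\frac12\binom{2n_j}{k_j}$ games. So we can put $n_{j+1}=\lfloor\frac14\binom{2n_j}{k_j}\rfloor$ and take one class of $F_{j+1}$ from each half.

All these games are passable. Games from different classes have no common child. Consequently, the children of a composite game never all share a child.

If $X$ has positive even depth and $a$ is a variable, then $X\tri a$ is impossible. For it would give a child $X'\leq a$, and hence $Z\tri a$ for all children $Z$ of $X'$. This is impossible by induction if the $Z$ are composite, and because there are at least two of them if they are variables.

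Next, we prove two statements about members $X,X'$ of the families, by induction on the sum of their depths.
\begin{enumerate}
\item[(a)] If $X$ has even depth, $X'$ has odd depth, and $X\tri X'$, then one is a child of the other.
\item[(b)] If their depths have the same parity and $X\leq X'$, then $X=X'$.
\end{enumerate}
Statement (a) follows from (b) for smaller depths and the definition of $\tri$. For (b) with odd depths, each child $Z$ of $X$ satisfies $Z\tri X'$. These children have equal depth. So by (a), either they all have $X'$ as a child, which is excluded, or they are all children of $X'$, which gives $X=X'$. For even depths, the argument is dual if $X'$ is composite. If $X'$ is a variable, then $X\tri X'$, and the previous paragraph gives $X=X'$. Thus the members of $F_d$ are pairwise inequivalent.

We always have $n_{j+1}\geq n_j^2/3$, and $n_{j+1}\geq2^{n_j}$ while $n_j\leq b$. So $n_{j_0}\geq2b^2$ for some $j_0\leq\log^*b+O(1)$. If $n_j\geq b^2z$ for a positive integer $z$, then $n_{j+1}\geq\lfloor(n_j/b)^b\rfloor\geq b^2z^b$. Hence $\log|F_d|\geq b^{d-j_0}$ for $d\geq j_0$. On the other hand, at most $22^{2^n}$ values are realizable with at most $n$ cells. So some member of $F_d$ needs $n\geq(d-j_0)\log b-3$. For $d<j_0$, there is nothing to prove.
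\end{proof}

\section{Conclusion and future work}

We have shown that the worst-case size of a set coloring realization is $d\log b+\Theta(d+\log\log b)$. We made no attempt to optimize the constant $C$, and for games of small depth the construction of \cite{DSW} uses fewer cells. It remains open whether $s(d,b)/d$ converges for fixed $b$, and if so, to what. Over a fixed poset, Proposition~\ref{prop:fixed} does not determine the error term. Finally, our bound is optimal for the class of all games with given $d$ and $b$, rather than for each game separately. It would be interesting to determine the smallest realization of an individual game, up to a constant factor, from its canonical form.

\end{document}
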